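\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\bD}{\partial\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pn}{\mathcal{P}_n(\Omega)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Alternating Polynomials and Control]{Alternating Polynomials, the Arc Conjecture, and Control of Nonlinear Discrete Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the delayed feedback control
$$x(k+1)=a_1f(x(k))+\cdots+a_Nf(x(k-(N-1)T))$$
of a $T$-cycle whose multipliers are only known to lie in a compact set $M\subset\C$. For all $T$, $N$ and $M$ we characterize the dilates of $M$ that can be stabilized. The threshold is given by a unique polynomial whose critical points lie on the unit circle and alternate with the points where a range constraint is active. This follows from an analogue of Chebyshev's alternation theorem for complex polynomials that map the unit disc into an arbitrary plane domain. In particular, we prove the arc conjecture in the maximal range problem of C\'ordova and Ruscheweyh. We also show that if all critical points of a polynomial $P$ lie on the unit circle, then every polynomial of no greater degree that agrees with $P$ at the origin and omits its critical values in the disc is subordinate to $P$.
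\end{abstract}

\maketitle

\section{Introduction}

The unstable cycles of a chaotic system can often be made attracting by a small control. This idea goes back to Ott, Grebogi, and Yorke \cite{ogy}, and Pyragas \cite{pyragas} showed that the control may be built from delayed states, with no knowledge of where the cycle lies. For a system $x(k+1)=f(x(k))$, Dmitrishin, Hagelstein, Khamitova, Korenovskyi, and Stokolos \cite{dhkks} analyzed the scheme
\begin{equation}\tag{$\ast$}
x(k+1)=\sum_{j=1}^N a_jf(x(k-(j-1)T)),\qquad a_j\in\mathbb{R},\quad \sum_{j=1}^Na_j=1 .
\end{equation}
A $T$-cycle of $f:\mathbb{R}^d\to\mathbb{R}^d$ is exponentially stable for ($\ast$) when, for each of its multipliers $\mu$, all roots of
$$p(\lambda)=\lambda^{(N-1)T+1}-\mu\,(a_1\lambda^{N-1}+\cdots+a_N)^T$$
lie in the open unit disc $\D$; see \cite{dhkks,dst}. We say that a control \emph{stabilizes} a set $M\subset\C$ if this root condition holds for all $\mu\in M$. Given the shape of $M$, one wants to know how large a dilate $RM$ can be stabilized with $N$ coefficients.

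In \cite{dhkks} this is decided for intervals of real multipliers and $T=1,2$. The thresholds are $\cot^2\frac{\pi}{2(N+1)}$ and $N^2$, and they come from Fej\'er's inequalities for nonnegative trigonometric polynomials. That paper ends by asking for a complex analytic theory to replace these inequalities. Dmitrishin, Stokolos, and Tohaneanu \cite{dst} conjectured the threshold for intervals and general $T$, and Solyanik \cite{sol} studied the order of growth of $N$ for several other sets. Here we give an exact criterion for optimality that applies to every $T$, $N$ and $M$.

As Solyanik observed, the question is an instance of the \emph{maximal range problem}. Let $\Omega\neq\C$ be a domain containing $0$, and let $n\ge2$. Denote by $\Pn$ the set of complex polynomials of degree at most $n$ with $P(0)=0$ and $P(\D)\subset\Omega$. The problem is to describe
$$\Omega_n=\bigcup_{P\in\Pn}P(\D).$$
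For $P\in\Pn$, the points of $K(P)=\{z\in\bD:P(z)\notin\Omega\}$ are its \emph{contacts}, and the components of $\bD\setminus K(P)$ are its \emph{gaps}. The zeros of $P'$ on $\bD$, counted with multiplicity, are its \emph{cusps}. We call $P$ \emph{alternating} if it has $n-1$ cusps, it has at least one contact, and no gap contains more than one cusp. A gap containing no cusp is \emph{free}.

Since the controls are real, we may assume that $M$ is symmetric about the real axis. Given $T\ge1$ and $N\ge2$, we call a polynomial \emph{admissible} if it has the form $\sum_{j=1}^NA_jz^{(j-1)T+1}$ with real $A_j$.

\begin{thm}\label{t1}
Let $M\not\subset\{0\}$ be compact and symmetric about the real axis. Put $n=(N-1)T+1$, and let $\Omega$ be the component containing $0$ of $\{w:\mu w^T\ne1\text{ for all }\mu\in M\}$. There is at most one admissible $F\in\Pn$ that is alternating, has the point $1$ in a free gap, and satisfies $F(1)>0$. If $M$ contains no positive number, there is exactly one. For $R>0$ the following hold.

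\textup{(a)} If $F$ exists, some control \textup{($\ast$)} stabilizes $RM$ if and only if $R<F(1)^T$. The coefficients of $F(rz)/F(r)$ give such a control, where $r\in(0,1)$ is chosen with $F(r)^T=R$.

\textup{(b)} If $F$ does not exist, some control \textup{($\ast$)} stabilizes $RM$ if and only if $RM$ does not meet $[1,\infty)$.
\end{thm}

In Section \ref{s7} we use this criterion to compute the threshold and the optimal polynomial for a family of sets of complex multipliers.

The maximal range problem was introduced by C\'ordova and Ruscheweyh \cite{cr1,cr2}; see the survey \cite{ar}. They showed that a point of $\partial\Omega_n\setminus\partial\Omega$ is attained by a polynomial whose critical points lie on $\bD$ and interlace with its contacts, and that this polynomial is univalent if $\Omega$ is simply connected. For convex $\Omega$ the class $\Pn$ is convex, and these necessary conditions are also sufficient. Otherwise they are only first order conditions in a nonconvex problem. The \emph{arc conjecture} (see \cite{ar,rus}) predicts, in our terminology, that for simply connected $\Omega$ a polynomial which reaches $\partial\Omega_n$ at one point of a gap follows $\partial\Omega_n$ along that whole gap. We know of no earlier proof beyond convex domains and particular examples.

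We prove that alternation is sufficient in every domain. The natural setting is the universal covering surface $X$ of $\Omega$, with a base point above $0$. Each $P\in\Pn$ has a lift $\tilde P:\cD\setminus K(P)\to X$ sending $0$ to the base point, and we put $X_n=\bigcup\tilde P(\D)$, an open subset of $X$. If $\Omega$ is simply connected, then $X_n=\Omega_n$ and $\partial X_n=\partial\Omega_n\setminus\partial\Omega$.

\begin{thm}[Alternation theorem]\label{t2}
Let $\Omega\ne\C$ be any domain containing $0$.

\textup{(a)} Let $P\in\Pn$ and $\zeta\in\bD\setminus K(P)$. Then $\tilde P(\zeta)\in\partial X_n$ if and only if $P$ is alternating and $\zeta$ lies in a free gap.

\textup{(b)} For each $x\in\partial X_n$ there is exactly one $P\in\Pn$ with $\tilde P(1)=x$.

\textup{(c)} The lift of every alternating polynomial is injective.
\end{thm}

\begin{cor}[The arc conjecture]
Let $\Omega$ be simply connected, and let $P\in\Pn$ map a point $\zeta\in\bD$ into $\partial\Omega_n\setminus\partial\Omega$. Then $P$ maps the entire gap containing $\zeta$ into $\partial\Omega_n$, and $P$ is determined by the value $P(\zeta)$ up to a rotation of the variable.
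\end{cor}

The method also yields a statement in which no domain appears. For $P(z)=(1+z)^n$ it is a classical consequence of Walsh's coincidence theorem.

\begin{thm}\label{t3}
Let $P$ have degree $n\ge2$ and all of its critical points on $\bD$. Let $Q$ be a polynomial of degree at most $n$ with $Q(0)=P(0)$ that takes no critical value of $P$ in $\D$. Then $Q=P\circ\omega$ for a holomorphic $\omega:\D\to\D$ with $\omega(0)=0$.
\end{thm}

The necessity of alternation is due in substance to C\'ordova and Ruscheweyh. We include a proof because we need a version that respects symmetries. The main new step is Proposition \ref{p1}, which compares two polynomials by applying the argument principle to the difference of their Schwarz functions. Counting arguments with a single Schwarz function are familiar in the theory of quadrature domains \cite{gus,lm}. The constant rotation of the tangent used below appears in Suffridge's work \cite{suf}, and the rays attached in Section \ref{s4} are modeled on the geometry of close-to-convex domains \cite{kap,lew}. Apart from standard complex analysis and topology, the only outside result we use is Szeg\H{o}'s composition theorem.

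\section{Preliminaries}

Fix $n\ge2$ and put $\kappa=(n+1)/2$. If $w\notin\Omega$ and $P\in\Pn$, then $1-P/w$ is a product of $n$ factors $1-cz$ with $|c|\le1$. Together with Hurwitz's theorem, this shows that $\Pn$ is compact.

Call $P$ \emph{cusped} if it has degree $n$, vanishes at $0$, and has all zeros of $P'$ on $\bD$. Factoring $P'$ gives
\begin{equation}\label{tau}
e^{it}P'(e^{it})=\tau(t)e^{i(\kappa t+\phi)}
\end{equation}
with a real function $\tau$ and a real constant $\phi$. So the tangent of the curve $\gamma(t)=P(e^{it})$ turns counterclockwise at the constant rate $\kappa$. Away from the cusps, the image of the disc is therefore locally strictly convex along $\gamma$.

Near a simple cusp $e^{it_0}$ write $P=P(e^{it_0})+\xi^2$ with a local conformal coordinate $\xi$. On the circle, $\xi=c(s+qs^2+\cdots)$ with $s=t-t_0$, and comparison with \eqref{tau} gives $3\im q=\kappa>0$. Hence $\im(\xi/c)>0$ on a punctured neighborhood of $e^{it_0}$ in $\cD$. It follows that $P$ is injective on a neighborhood of $e^{it_0}$ in $\cD$, and that the image has an ordinary cusp with interior angle $2\pi$.

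Our first lemma is a form of Laguerre's theorem on polar derivatives.

\begin{lem}\label{l1}
Let $P$ have degree at most $n$ and omit $w$ in $\D$. Let $|z|\le1$ and $\re(-1/\eta)>n/2$. If $P(z)+\eta zP'(z)=w$, then $P(z)=w$ and $P'(z)=0$.
\end{lem}

\begin{proof}
If $P(z)\ne w$, then $-1/\eta=zP'(z)/(P(z)-w)$ is a sum of at most $n$ terms $z/(z-a)$ with $|a|\ge1$. Each has real part at most $1/2$, a contradiction. So $P(z)=w$, whence $|z|=1$ and $P'(z)=0$.
\end{proof}

The second lemma extends the outward normal of $\gamma$ to the interior of the disc. Put
$$D_P(z)=P(1/\bar z)-P(z).$$

\begin{lem}\label{l2}
Let $P$ be cusped, with leading coefficient $c$. Then $D_P(z)\neq0$ for $0<|z|<1$. The function $V_P=D_P/|D_P|$ extends continuously to the points of $\bD$ that are not cusps, where it equals $zP'(z)/|P'(z)|$. Moreover,
$$V_P(z)=\frac{c}{|c|}\Big(\frac{z}{|z|}\Big)^ne^{i\Theta(z)},$$
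where $\Theta$ is real and continuous on $\cD$ with the origin and the cusps removed. When $z$ passes a simple cusp counterclockwise along $\bD$, $\Theta$ jumps by $+\pi$.
\end{lem}

\begin{proof}
Szeg\H{o}'s composition theorem \cite[Chapter 3]{rs} states that if $\sum\binom dkA_kz^k$ and $\sum\binom dkB_kz^k$ have degree $d$ and all their zeros in $|z|\le r_1$ and $|z|\le r_2$ respectively, then $\sum\binom dkA_kB_kz^k$ has all its zeros in $|z|\le r_1r_2$. For $y>0$ we apply it to $P'$ and
$$\frac{(1+e^yz)^n-(1+e^{-y}z)^n}{nz}=\sum_{k=0}^{n-1}\binom{n-1}{k}\frac{2\sinh (k+1)y}{k+1}\,z^k .$$
A zero of this polynomial satisfies $|1+e^yz|=|1+e^{-y}z|$. This means $\re z+|z|^2\cosh y=0$, and so $|z|\le1/\cosh y$. The composition is $(P(e^yz)-P(e^{-y}z))/z$, whose zeros $b_1(y),\dots,b_{n-1}(y)$ therefore lie in $\D$. As $y\to0$ they tend to the zeros $b_j(0)$ of $P'$. We have
$$D_P(e^{-y+it})=2c\sinh(ny)\,e^{int}\prod_{j=1}^{n-1}\big(1-b_j(y)e^{-it}\big).$$
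All the assertions follow on taking $\Theta=\sum_j\operatorname{Arg}(1-b_j(y)e^{-it})$, with principal values.
\end{proof}

\section{Variation of Nonalternating Polynomials}

For $P\in\Pn$ we count the contacts with multiplicity by setting
$$\nu(P)=\sum_{\zeta\in K(P)}(1+\ord_\zeta P').$$
If $K(P)$ is finite and nonempty, there are as many gaps as contacts. Hence, for alternating $P$ with $K(P)$ finite,
\begin{equation}\label{nu}
\nu(P)=n-1+\#\{\text{free gaps}\}.
\end{equation}

\begin{lem}\label{l3}
Let $P\in\Pn$ and $1\notin K(P)$. Unless $P$ is alternating with $1$ in a free gap, there is $Q\in\Pn$ with $Q(\cD)\subset\Omega$ and $\tilde Q(1)=\tilde P(1)$. In the setting of Theorem \ref{t1}, if $P$ is admissible then $Q$ may be chosen admissible.
\end{lem}

\begin{proof}
We may assume $K=K(P)\ne\emptyset$. We first find a rational function $g$, finite and with negative real part on $K$, such that $zP'g$ is a polynomial of degree at most $n$ vanishing at $0$ and $1$. At least one of the following cases occurs.

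\emph{Case 1: $P'(1)=0$.} Take $g=-1$.

\emph{Case 2: $P$ is not cusped.} If $\deg P<n$, take $g=z-1$. If $P'(\alpha)=0$ with $|\alpha|\ne1$, take $g=c(z-1)/(z-\alpha)$, with $c$ chosen so that $g$ maps $\bD$ onto the circle $|g+1|=1$.

\emph{Case 3: the gap containing $1$ contains a cusp $\alpha\ne1$.} The function $(z-1)/(z-\alpha)$ has constant argument on $K$. Take a suitable multiple of it.

\emph{Case 4: another gap contains two cusps $\alpha,\beta$, possibly equal.} The function $(z-1)^2/((z-\alpha)(z-\beta))$ has constant argument on $K$. Take a suitable multiple of it.

Put $P_\epsilon=P+\epsilon zP'g$. On a compact neighborhood of $K$ in $\cD$ we have $\re(-1/(\epsilon g))>n/2$ for all small $\epsilon>0$. On the rest of $\cD$, $P$ takes values in a compact subset of $\Omega$. By Lemma \ref{l1}, for small $\epsilon$ we have $P_\epsilon\in\Pn$, and the contacts of $P_\epsilon$ are the cusps of $P$ lying in $K$. At such a point $\zeta$, the function $P_\epsilon-P(\zeta)$ vanishes to order exactly $\ord_\zeta P'$. Hence
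$$\nu(P_\epsilon)\le n-1,\qquad \nu(P_\epsilon)<\nu(P).$$
Also $\tilde P_\epsilon(1)=\tilde P(1)$ by continuity in $\epsilon$. By \eqref{nu}, $P_\epsilon$ is not an alternating polynomial with a free gap. We may thus repeat the construction, and after finitely many steps no contact remains.

In the admissible case, $P'(z)=A(z^T)$ with $A$ real of degree at most $N-1$. The set $K$ is invariant under conjugation and under rotation by $2\pi/T$, and $z\mapsto z^T$ maps each gap bijectively onto a component of $\bD\setminus\{z^T:z\in K\}$. Apply the four cases to $A$ and the set $\{z^T:z\in K\}$, with $N-1$ in place of $n-1$, to obtain a function $g_0$. The choice $g(z)=g_0(z^T)+\overline{g_0(\bar z^T)}$ then keeps $P_\epsilon$ admissible.
\end{proof}

\section{Continuation Along Tangent Rays}\label{s4}

In this section and the next, $P$ is cusped and $E\subset\bD$ is a nonempty finite set such that each component of $\bD\setminus E$ contains at most one cusp. We extend $P$ beyond the disc to a map that is a covering over $\C\setminus P(E)$.

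Identify a component $G$ of $\bD\setminus E$ with an interval $(u_-,u_+)$ of arguments. By \eqref{tau} we may write $\gamma'=\rho v$ on $G$, where $v(u)=\pm ie^{i(\kappa u+\phi)}$ and $\rho$ is real. We fix the sign so that $\rho>0$ if $G$ has no cusp, and so that $\rho$ changes from negative to positive at the cusp otherwise. Let $\gamma_G$ equal $\gamma$ on $[u_-,u_+]$ and be constant on $(-\infty,u_-]$ and on $[u_+,\infty)$. Accordingly, put $\rho=0$ off $G$.

For each $G$ take a copy $\Sigma_G$ of the half-plane $\{(u,s):s>0\}$. Attach it to $\cD\setminus E$ by identifying $(u,0)$ with $e^{iu}$ for $u\in G$. The result is a surface $Y$. Define $\hat P:Y\to\C$ by
$$\hat P=P\ \text{ on }\cD\setminus E,\qquad \hat P(u,s)=\gamma_G(u)+sv(u)\ \text{ on }\Sigma_G .$$
Thus $\Sigma_G$ consists of the tangent rays of $\gamma$ that point away from the cusp, if there is one, together with rays revolving about the two endpoints.

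\begin{lem}\label{l4}
The map $\hat P$ is a local homeomorphism. Its restriction to $\hat P^{-1}(\C\setminus P(E))$ is a covering map onto $\C\setminus P(E)$.
\end{lem}

\begin{proof}
Let $u<u'<u+\pi/\kappa$. Choose $u^*\in[u,u']$ with $\rho\le0$ on $(u,u^*)$ and $\rho\ge0$ on $(u^*,u')$, and put $\ell(w)=\im\big((w-\gamma_G(u^*))\overline{v(u^*)}\big)$. For $s,s'\ge0$,
\begin{align*}
\ell(\gamma_G(u')+s'v(u'))&=\int_{u^*}^{u'}\rho(x)\sin\kappa(x-u^*)\,dx+s'\sin\kappa(u'-u^*)\ge0,\\
\ell(\gamma_G(u)+sv(u))&=-\int_u^{u^*}\rho(x)\sin\kappa(x-u^*)\,dx+s\sin\kappa(u-u^*)\le0 .
\end{align*}
One of these inequalities is strict if $s,s'>0$, or if $u,u'\in G$. Hence $\hat P$ is locally injective on $\Sigma_G\cup G$. By Section 2, it is also locally injective on $\D\cup G$.

Near a point of $G$, the curve $\gamma$ is a simple arc dividing a small neighborhood into two sides. By these two injectivity statements, the nearby part of $\D$ is mapped into one side, and so is the nearby part of $\Sigma_G$. The sides are different, since at a regular point the tangent lies outside the strictly convex image of the disc. So $\hat P$ is locally injective on $Y$, and it is a local homeomorphism by invariance of domain.

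For the covering property it suffices to lift every line segment $B\subset\C\setminus P(E)$ from any initial point. Along a partial lift, the coordinate $s$ is bounded. So is $u$: when $u\notin G$, the number $\kappa u$ is, up to a constant, a polar angle about a point of $P(E)$, and such an angle has bounded variation along $B$. The part of $\hat P^{-1}(B)$ where $u$ and $s$ are bounded, together with the part in $\cD\setminus E$, has compact closure in $Y$. Indeed, a sequence approaching $E$, or a point $(u,0)$ with $u\notin G$, has images approaching $P(E)$. Therefore every partial lift extends.
\end{proof}

\section{Comparison of Two Polynomials}

Let $Q$ be a polynomial with $Q(0)=0$ that omits $P(E)$ on $\cD$. By Lemma \ref{l4} there is a unique continuous $\hat Q:\cD\to Y$ with $\hat P\circ\hat Q=Q$ and $\hat Q(0)=0$, and it depends continuously on $Q$.

\begin{prop}\label{p1}
If $\deg Q\le n$ and the component $G_0$ of $\bD\setminus E$ contains no cusp, then $\hat Q(\cD)$ does not meet $\Sigma_{G_0}$.
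\end{prop}

We argue by contradiction. First we replace $Q$ by a cusped polynomial in general position. A count of winding numbers then shows that $\hat Q$ can leave the disc only across a cusp of $P$. Finally we show that, having left in this way, it cannot return.

Suppose the proposition fails. Replacing $Q(z)$ by $Q(z_0z)$, we may assume that $\hat Q(1)\in\Sigma_{G_0}$.

\begin{lem}\label{l5}
We may assume in addition that $Q$ is cusped, that its cusps are simple, that $Q\ne0$ on $\bD$, and that whenever $P(e^{is})=Q(e^{it})$, the velocity vectors of the two curves are linearly independent over $\mathbb{R}$.
\end{lem}

\begin{proof}
Put $B=Q(\cD)$ and $y=\hat Q(1)$. Consider the polynomials of degree at most $n$ that vanish at $0$, map $\cD$ into $B$, and whose lifts take the value $y$ at $1$. They form a compact class. Replace $Q$ by a member minimizing $\iint_{\D}|Q'|^2$. It is not constant, since $y\ne0$.

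If $Q$ is not cusped, take $g$ as in Case 2 of Lemma \ref{l3} and put $Q_\epsilon=Q+\epsilon zQ'g$. On $\bD\setminus\{1\}$ we have $\re(-1/g)=1/2$, and $Q_\epsilon(1)=Q(1)$. By Lemma \ref{l1}, for $0\le\epsilon<1/n$ the polynomial $Q_\epsilon$ takes no value $w\notin B$ on $\bD$. By continuity in $\epsilon$ and the argument principle, it takes no such value in $\D$. So $Q_\epsilon$ remains in the class. However,
$$\frac{d}{d\epsilon}\Big|_{\epsilon=0}\iint_{\D}|Q_\epsilon'|^2=\int_0^{2\pi}|Q'(e^{it})|^2\re g(e^{it})\,dt<0 .$$
Hence $Q$ is cusped.

The conditions $Q(\cD)\cap P(E)=\emptyset$ and $\hat Q(1)\in\Sigma_{G_0}$ are open. Moving the zeros of $Q'$ slightly along $\bD$, we make them simple. Let $\phi_Q$ be the constant in \eqref{tau} for $Q$, and put
$$Q_c(z)=Q(z)+cz+e^{2i\phi_Q}\,\bar c\,z^n/n,\qquad c\in\C .$$
Then \eqref{tau} holds for $Q_c$ with the same constant and a real function $\tau$ close to that of $Q$. So $Q_c$ is cusped with simple cusps when $c$ is small. Since $n>1$, the equation $Q_c(e^{it})=w$ has a unique solution $c=c(t,w)$, which is smooth in $(t,w)$. By Sard's theorem we may choose a small $c$ that is a regular value of $(s,t)\mapsto c(t,P(e^{is}))$ and is not of the form $c(t,0)$. Then $Q_c$ has all the required properties.
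\end{proof}

Let $\Gamma=\hat Q^{-1}(\bD\setminus E)$, a compact subset of $\cD$. The map $\hat Q$ is a local homeomorphism on $\D$. By Lemma \ref{l5}, $\Gamma$ is therefore a compact one-dimensional manifold whose boundary is $\Gamma\cap\bD$, and it meets $\bD$ transversally. Each component is mapped locally injectively into an interval $G$. It is thus an arc, not a closed curve, and it is mapped injectively. So $\Gamma$ is a finite union of disjoint crosscuts of $\D$. Each contains at most one preimage of a cusp of $P$, and no endpoint is such a preimage or a cusp of $Q$. Since $\hat Q(0)=0$ and $\hat Q(1)\in\Sigma_{G_0}$, the set $\Gamma$ is not empty.

Let $U$ be the component of $\D\setminus\Gamma$ containing $0$. It is a Jordan domain, bounded by $k\ge1$ crosscuts alternating with $k$ arcs of $\bD$. These meet at $2k$ corners with interior angles in $(0,\pi)$. The restriction $\omega=\hat Q|_{\overline U}$ takes values in $\cD$, is holomorphic in $U$, and satisfies $P\circ\omega=Q$. Let $c_P$ be the number of points of $\partial U$ that $\omega$ maps to cusps of $P$. Let $c_Q$ be the number of cusps of $Q$ on $\partial U$.

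\begin{lem}\label{l6}
We have $c_P+c_Q\ge n-1+k$.
\end{lem}

\begin{proof}
Write $P^*(z)=\overline{P(1/\bar z)}$, and similarly for $Q$. Consider
$$\Phi(z)=P^*(\omega(z))-Q^*(z),\qquad\text{so that}\qquad \overline{\Phi(z)}=D_P(\omega(z))-D_Q(z).$$
The function $\omega$ has no zero on $\partial U$, since $Q\ne0$ on $\bD$. Let $j\ge1$ be the number of its zeros in $U$. They are simple, and one of them is $0$. So $\Phi$ is meromorphic in $U$ with at most $nj$ poles, counted with multiplicity, and it is continuous up to $\partial U$.

On the open crosscuts $|\omega|=1$ and $\overline\Phi=-D_Q(z)$. On the open arcs of $\bD$ we have $|\omega|<1$ and $\overline\Phi=D_P(\omega)$. By Lemma \ref{l2}, the only zeros of $\Phi$ on $\partial U$ are the corners. There $\Phi$ is holomorphic and the zeros are simple. Indeed, in the coordinate $w=Q(z)$ the derivatives of $P^*(\omega)$ and $Q^*(z)$ are $\overline{e_P}/e_P$ and $\overline{e_Q}/e_Q$, where $e_P,e_Q$ are the velocity vectors of the two curves, and these numbers differ by transversality.

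Orient $\partial U$ positively, and remove the corners and the $c_P+c_Q$ points just counted. For a nonvanishing function $h$ on the remaining open arcs, let $\Delta h$ be the sum of the increments of $\arg h$ along them. Let $\sigma$ be the sum of the interior angles at the corners. The argument principle, with indentations at the corners, gives
\begin{equation}\label{e1}
\Delta\Phi\ge-2\pi nj+\sigma .
\end{equation}
The curves $\omega(\partial U)$ and $\partial U$ wind $j$ times and once about $0$, and they pass the relevant cusps counterclockwise along $\bD$. Since the function $\Theta$ of Lemma \ref{l2} is single-valued,
\begin{equation}\label{e2}
\Delta(V_P\circ\omega)=2\pi nj-\pi c_P,\qquad \Delta V_Q=2\pi n-\pi c_Q .
\end{equation}

Let $\mathbf t$ be the unit tangent of $\partial U$. This curve has $c_P$ cusps of interior angle $2\pi$, so the theorem of turning tangents gives $\Delta\mathbf t+(2\pi k-\sigma)-\pi c_P=2\pi$. The function $Q'$ has no zeros in $U$ and has $c_Q$ simple zeros at smooth points of $\partial U$, so $\Delta Q'=\pi c_Q$. For the normal $\mathbf n=-i\mathbf t\,Q'/|Q'|$ of the image curve we obtain
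\begin{equation}\label{e3}
\Delta\mathbf n=2\pi-2\pi k+\sigma+\pi(c_P+c_Q).
\end{equation}

On the crosscuts, $\mathbf n=V_P\circ\omega$ and $\overline\Phi/|\Phi|=-V_Q$. On the arcs of $\bD$, $\mathbf n=V_Q$ and $\overline\Phi/|\Phi|=V_P\circ\omega$. Consequently
$$\Delta(V_P\circ\omega)+\Delta V_Q=\Delta\mathbf n-\Delta\Phi .$$
Substituting \eqref{e1}, \eqref{e2} and \eqref{e3}, we find
$$2\pi n-\pi(c_P+c_Q)\le2\pi-2\pi k+\pi(c_P+c_Q),$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
We know that $c_P\le k$ and $c_Q\le n-1$, so Lemma \ref{l6} forces equality in both. That is, every crosscut on $\partial U$ contains a preimage of a cusp of $P$, and all the cusps of $Q$ lie on $\partial U$.

Since $\hat Q(1)\in\Sigma_{G_0}$, we have $1\notin\overline U$. So some crosscut $\alpha\subset\partial U$ separates $1$ from $U$. It cuts off a Jordan domain $C$, bounded by $\alpha$ and an open arc $\beta\subset\bD$ containing $1$. We have $Q'\ne0$ on $\overline C$. The image $\hat Q(\alpha)$ is an interval $[u_1,u_2]$ in some component $G$, with a cusp in its interior. In particular $G\ne G_0$. We show that $\hat Q(\beta)\subset\Sigma_G$, which is a contradiction.

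For $u\in(u_1,u_2)$, solve $dz/ds=v(u)/Q'(z)$, starting at $s=0$ from the point of $\alpha$ above $u$. As long as the solution stays in $\overline C$, it satisfies $\hat Q(z(s))=(u,s)$. It enters $C$, and it cannot return to $\alpha$ because $s>0$. Since $Q$ is bounded, it reaches $\beta$ at a finite first time, at a point $z_u$ with $\hat Q(z_u)\in\Sigma_G$.

The image of this trajectory under $Q$ is a straight segment arriving at a strictly convex boundary from the inside. The arrival is therefore transversal, and $z_u$ depends continuously on $u$. Now $\rho(u_1)<0<\rho(u_2)$. So at each end of $\alpha$, the vector $v/Q'$ is tangent to $\alpha$ and points transversally out of $\D$. Hence $z_u$ tends to the two endpoints of $\beta$ as $u$ tends to $u_1$ and $u_2$. The points $z_u$ thus fill $\beta$, and the proof is complete.
\end{proof}

\section{The Alternation Theorem}

\begin{proof}[Proof of Theorem \ref{t2}]
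Let $P$ be alternating. Let $E\subset K(P)$ consist of the cusps lying in $K(P)$ and the endpoints of the gaps that contain a cusp. If a free gap $G_0$ is given, add its endpoints too. Then $P$ and $E$ satisfy the assumptions of Section \ref{s4}, and $P(E)\cap\Omega=\emptyset$. By Lemma \ref{l4}, the projection $X\to\Omega$ lifts to a local homeomorphism $\iota:X\to Y$ sending the base point to $0$. By uniqueness of lifts, $\iota\circ\tilde P$ is the identity on $\cD\setminus K(P)$. This proves (c).

For $Q\in\Pn$, apply Proposition \ref{p1} to $Q(rz)$ with $r<1$. It shows that $\iota(\tilde Q(\D))$ does not meet $\Sigma_{G_0}$. So $X_n$ does not meet $\iota^{-1}(\Sigma_{G_0})$. Near a point of the arc $\tilde P(G_0)$, one side of this arc lies in $\tilde P(\D)\subset X_n$ and the other lies in $\iota^{-1}(\Sigma_{G_0})$. As $X_n$ is open, it coincides there with the first side, and $\partial X_n$ coincides with the arc. This proves that the condition in (a) is sufficient.

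Conversely, suppose the condition in (a) fails. After a rotation, $\zeta=1$. Let $Q$ be given by Lemma \ref{l3}. For $r$ slightly larger than $1$, the polynomial $Q(rz)$ belongs to $\Pn$, and its lift takes the value $\tilde P(1)$ at $1/r$. So $\tilde P(1)\in X_n$, and (a) is proved.

Let $x\in\partial X_n$. There are $Q_m\in\Pn$ and $z_m\in\D$ with $\tilde Q_m(z_m)\to x$. A subsequence of $Q_m(z_mz)$ converges to some $P\in\Pn$ with $P(1)\in\Omega$. The lifts converge on $[0,1]$, so $\tilde P(1)=x$.

Suppose also that $\tilde P_1(1)=x$. By (a) and the local description of $X_n$ above, $P(e^{it})$ and $P_1(e^{it})$ trace the same regular arc for small $t$, with the same orientation. By \eqref{tau}, the tangent turns at the rate $\kappa$ in both parametrizations. So the parametrizations agree, and $P_1=P$.
\end{proof}

The corollary follows at once from (a) and (b).

\begin{proof}[Proof of Theorem \ref{t3}]
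We may assume that $P(0)=0$. Let $E$ be the set of critical points of $P$. No component of $\bD\setminus E$ contains a cusp. By Proposition \ref{p1}, applied to $Q(rz)$ with $r<1$, the lift $\omega:\D\to Y$ of $Q$ takes its values in $\cD\setminus E$. It is constant or open as a map into $Y$, so its values lie in $\D$. There $P'\ne0$, and $P\circ\omega=Q$ shows that $\omega$ is holomorphic.
\end{proof}

\section{The Optimal Control}\label{s7}

\begin{proof}[Proof of Theorem \ref{t1}]
Substituting $\lambda=z^{-T}$ in $p(\lambda)$, we see that a control stabilizes $RM$ if and only if
$$F(z)=R^{1/T}\sum_{j=1}^Na_jz^{(j-1)T+1}$$
maps $\cD$ into $\Omega$. Here $F(1)=R^{1/T}$. Let $\mathcal R$ be the set of positive values $F(1)$ of admissible polynomials with $F(\cD)\subset\Omega$. It is nonempty and bounded. Replacing $F(z)$ by $F(rz)$ shows that it is an open interval $(0,r^*)$. Thus $RM$ can be stabilized exactly when $R^{1/T}<r^*$.

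Let $I$ be the component of $\Omega\cap\mathbb{R}$ containing $0$, and let $r_\infty\le\infty$ be its right endpoint. Then $r_\infty^{-T}=\max(M\cap[0,\infty))$ if $M$ contains a positive number, and $r_\infty=\infty$ otherwise. Write $r\mapsto\tilde r$ for the lift of $I$ through the base point of $X$. An admissible $F\in\Pn$ with $F(1)=r\in\Omega$ maps $[0,1]$ into $I$, so that $\tilde F(1)=\tilde r$. In particular $r^*\le r_\infty$.

Suppose that $r^*<r_\infty$. By compactness there is an admissible $F\in\Pn$ with $F(1)=r^*$. Since $r^*\notin\mathcal R$, Lemma \ref{l3} shows that $F$ is alternating with $1$ in a free gap.

Conversely, let $F$ be admissible and alternating, with $1$ in a free gap and $r=F(1)>0$. Then $r<r_\infty$, and $r\le r^*$ because $F$ is a limit of its contractions. By Theorem \ref{t2}(a), $\tilde r\in\partial X_n$. Every element of $\mathcal R$ lifts to a point of $X_n$, so $r\notin\mathcal R$. Hence $r=r^*$, and $F$ is unique by Theorem \ref{t2}(b).

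So $F$ exists exactly when $r^*<r_\infty$, and then $F(1)=r^*$. This gives (a). In the remaining case $r^*=r_\infty$, which gives (b).
\end{proof}

Theorem \ref{t1} can be used to find $F$ without checking that a candidate maps the disc into $\Omega$. We illustrate this for odd $N$ with the sets
$$M_\delta=\{0\}\cup\{-(1+se^{i\varphi})^{-T}:s\ge0,\ |\varphi|\le\delta\},\qquad 0\le\delta\le\frac{\pi}{2T}.$$
The set $M_0$ is the segment $[-1,0]$. For $\delta>0$, $M_\delta$ is a lens-shaped region with vertices $0$ and $-1$, whose boundary meets the real axis at the angle $T\delta$ at the origin.

\begin{thm}\label{t4}
Let $T\ge1$ and $N=2L+1\ge3$. Put $x_L=-1$, $\epsilon_L=1$, and
$$x_j=\cos\frac{\pi+T\big((j+\frac12)\pi-\delta\big)}{LT+1},\qquad \epsilon_j=\sin\delta\qquad(0\le j<L).$$
Some control \textup{($\ast$)} stabilizes $RM_\delta$ if and only if
$$R^{1/T}<\sum_{j=0}^L\epsilon_j\prod_{i\ne j}\frac{1-x_i}{|x_j-x_i|}.$$
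Let $H$ be the polynomial of degree at most $L$ with $H(x_j)=(-1)^j\epsilon_j$, and write $H(\cos t)=\sum_{j=1}^Nc_je^{i(j-1-L)t}$. The coefficients of $F$ are
$$A_j=2\Big(1-\frac{(j-1)T+1}{n+1}\Big)c_j .$$
\end{thm}

\begin{proof}
Here $\kappa=LT+1$. The domain $\Omega$ is the complement of $T$ closed wedges with vertices $e^{i(2m+1)\pi/T}$, and it is simply connected. Let $F$ be given by Theorem \ref{t1}. It is univalent by Theorem \ref{t2}(c), and \eqref{tau} holds with $\phi=0$ and $\tau(0)>0$. We have
$$\re\big(e^{-i\kappa t}F(e^{it})\big)=H(\cos Tt)$$
for a polynomial $H$ of degree at most $L$. We must identify $H$.

Put $\theta=\pi/T-\delta$. By univalence and symmetry, $F$ maps the sector $0<\arg z<\pi/T$ of $\D$ into the part of $\Omega$ where $0<\arg w<\pi/T$. That part lies in the half-plane $\re(-ie^{-i\theta}w)<\sin\delta$, and the contacts $e^{it}$ with $0<t<\pi/T$ are mapped to the boundary line of this half-plane. By Hopf's lemma, $\tau(t)e^{i\kappa t}$ is a positive multiple of $ie^{i\theta}$ at each of them. Hence they are not cusps, and they satisfy
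$$\kappa t=\theta+\pi/2+j\pi,\qquad H(\cos Tt)=(-1)^j\sin\delta$$
for an integer $j$. At the first contact $\tau>0$, because the gap containing $1$ is free. There $j$ is even, and so $j\ge0$ as $t>0$. The bound $t<\pi/T$ gives $j<L$. So $\cos Tt$ is one of $x_0,\dots,x_{L-1}$.

A contact at $t=\pi/T$ must be mapped to the vertex $e^{i\pi/T}$, which gives $H(-1)=(-1)^L$. It is not a cusp. Indeed, $F'(z)=A(z^T)$, where $A$ is real, has $2L$ zeros on $\bD$, and does not vanish at $1$. So $A$ has even order at $-1$, and order two or more would contradict univalence.

By symmetry there are thus only $(2L+1)T$ possible contacts, none of them a cusp. There are at least $T$ free gaps, so \eqref{nu} shows that all of these contacts occur. This determines $H$. The threshold $F(1)=H(1)$ now follows from Lagrange's formula, as $x_0>\dots>x_L$.

Finally, put $k_j=(j-1)T+1$. Since $\tau$ is real, $k_jA_j=k_{N+1-j}A_{N+1-j}$. Together with $2c_j=A_j+A_{N+1-j}$ and $k_j+k_{N+1-j}=n+1$, this gives the formula for $A_j$.
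\end{proof}

For $N=3$ and $\delta=0$ the thresholds are $\cot^2\frac\pi8$ when $T=1$ and $9$ when $T=2$, in agreement with \cite{dhkks}. More generally, for $\delta=0$ only the term $j=L$ survives, and it is the value predicted in \cite{dst}.

\section{Future Directions}

Theorem \ref{t1} identifies the optimal control, but it gives a closed formula only when the contacts can be located in advance. For general $M$ it is natural to seek an exchange algorithm like that of Remez, with Theorem \ref{t2} as the test of global optimality. We have not proved that such an algorithm converges. A second problem is to find the asymptotics of the threshold as $N\to\infty$ when $M$ is finite and $\Omega$ omits at least two points. The surface $X$ is then hyperbolic, and the question becomes one of finding a sharp form of Schottky's theorem for polynomials of given degree.

\end{document}
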